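\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BA}{\mathbb A}
\newcommand{\BG}{\mathbb G}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A cross-section of all conjugacy classes]{Kostant cascades and a cross-section of all conjugacy classes of a semisimple group}
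\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Steinberg's cross-section from the regular conjugacy classes to all conjugacy classes. We show that a simply connected semisimple group, of any type and in any characteristic, has a closed subvariety which is defined over the prime field, is finite over the adjoint quotient, and meets every conjugacy class in exactly one point. This is an analogue of the rational canonical form of matrices. On semisimple classes it is given by an explicit formula involving Kostant's cascade of orthogonal roots. As applications, we prove an integral form of the theorem of Steinberg and Kottwitz on rational points of conjugacy classes, and we determine all semisimple groups which have such a cross-section.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{St65} Steinberg found the analogue of the companion matrices in an arbitrary simply connected semisimple group. It is an affine space $\Sigma$ which meets every regular conjugacy class exactly once. For matrices, the companion form is the one-block case of the rational canonical form of Frobenius, which covers all conjugacy classes. The problem of extending $\Sigma$ to a normal form for irregular elements goes back to Steinberg, see \cite{St66,St74}. In this article we construct such an extension for all types and all characteristics.

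Let $G$ be a split simply connected semisimple group scheme over $\BZ$, with split maximal torus $T$ and Weyl group $W$. The fundamental characters define the Steinberg map
\[
\chi\colon G\longrightarrow \fc=T/W,
\]
which restricts to an isomorphism $\Sigma\cong\fc$. We make the problem precise as follows. Let $k$ be an algebraically closed field. By a \emph{global cross-section} of $G_k$ we mean a closed, possibly reducible, subvariety $N\subseteq G_k$ such that $\chi\colon N\to\fc_k$ is finite and every conjugacy class of $G(k)$ meets $N(k)$ in exactly one point.

The matrices in Frobenius normal form have these properties. Finiteness says that a family of normal forms has a limit as soon as its invariants have one. Closedness says that this limit is again a normal form. So the representatives of different families of classes cannot be chosen independently of each other.

\begin{theorem}\label{thm:main}
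For every algebraically closed field $k$, the group $G_k$ has a global cross-section which is defined over the prime field and contains $\Sigma_k$.
\end{theorem}

In fact, a single normal form works in all characteristics other than $2$. Let $\Lambda$ be one of the rings $\BZ$, $\BF_2$. We call an algebraically closed field \emph{admissible} if its characteristic is different from $2$ when $\Lambda=\BZ$, resp.\ equal to $2$ when $\Lambda=\BF_2$. Theorem \ref{thm:main} follows by base change from the next result.

\begin{theorem}\label{thm:integral}
There are closed subschemes $\Sigma_\Lambda\subseteq S\subseteq N\subseteq G_\Lambda$, finite over $\fc_\Lambda$, such that the following hold for every admissible field $k$.
\begin{itemize}
\item[(1)] $N(k)$ meets every conjugacy class of $G(k)$ in exactly one point.
\item[(2)] $S(k)$ meets every semisimple class. The scheme $S$ is given by the explicit formula \eqref{eq:S}, and lies in the union of the Steinberg cross-sections of the standard Levi subgroups.
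\item[(3)] Every point of $N(k)$ is a commuting product $su$, where $s\in S(k)$ lies in the Levi factor and $u$ in the unipotent radical of a standard parabolic subgroup.
\end{itemize}
\end{theorem}

Earlier work treats irregular classes from two sides. First, Steinberg \cite{St65} proved that over a perfect field every Galois stable semisimple class has a rational point, and Kottwitz \cite{Ko82} extended this to arbitrary classes, at least in characteristic different from $2$. These results concern one class at a time and give no control of the representative when the class degenerates. Second, Sevostyanov \cite{Se11} and He--Lusztig \cite{HL12} constructed transversal slices which generalize $\Sigma$. Such a slice may meet a class of complementary dimension in several points; accordingly, the description of spherical sheets by Carnovale--Esposito \cite{CE15} involves a quotient by a finite group. Normal forms for nilpotent elements of semisimple Lie algebras are given in \cite{JK21}.

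Our construction has two steps. Let $t\in T$. The highest roots of the centralizer of $t$, the highest roots of their orthogonal complement, and so on, form the generations of Kostant's cascade. We sum the coroots in each generation and let $M$ be the common centralizer of these sums. Then $t$ is regular in the Levi subgroup $M$, and we represent its class by a point of the Steinberg cross-section of $M$. The main point is that conjugate limits of these representatives are always \emph{equal} (Theorem \ref{thm:S}). This comes from an injectivity property of cascades, Proposition \ref{prop:cascade}, which we prove type by type without a computer. The more obvious choice of $M$, the centralizer of the sum of all positive coroots of $Z_G(t)$, does not work (Remark \ref{rem:rho}). In the second step we add the remaining classes. As in \cite{Ko82}, we find their unipotent parts in a quasi-split centralizer. We then contract these unipotent parts, so that all new limit points fall into $S$.

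\begin{remark}
The points of $N$ outside $S$ depend on choices, and we do not give a closed formula for them. For $\mathrm{SL}_n$, our blocks are arranged differently from those of Frobenius. For $\Lambda=\BZ$ the scheme $N$ is finite over all of $\fc$, but we do not claim that its fiber at the prime $2$ is a cross-section.
\end{remark}

We give two applications. The first is an integral form of the theorem of Steinberg and Kottwitz.

\begin{corollary}\label{cor:integral}
Let $R$ be an integrally closed domain whose fraction field $K$ is perfect. A conjugacy class $C$ of $G(\ov K)$ meets $G(R)$ if and only if it is stable under $\Gal(\ov K/K)$ and $\chi(C)\in\fc(R)$.
\end{corollary}

\begin{proof}
The conditions are clearly necessary. Suppose that they hold, and choose $\Lambda$ such that $\ov K$ is admissible. The unique point of $C\cap N(\ov K)$ is Galois invariant, so its coordinates lie in $K$. They are integral over $R$, as $N$ is finite over $\fc_\Lambda$.
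\end{proof}

For instance, an element of $G(\BQ)$ is conjugate in $G(\BC)$ to an element of $G(\BZ)$ if and only if its fundamental characters are integers.

The second application shows that the hypothesis on $G$ is sharp. The definition of a global cross-section makes sense for any semisimple group $G'$ over $k$, with $\fc_k$ replaced by the adjoint quotient $\fc'$ of $G'$.

\begin{corollary}
A connected semisimple group $G'$ over an algebraically closed field has a global cross-section if and only if its simply connected cover $\pi\colon G_k\to G'$ is bijective.
\end{corollary}

\begin{proof}
The maps $\pi$ and $\fc_k\to\fc'$ are finite. So if $\pi$ is bijective, it sends a global cross-section to a global cross-section. Conversely, let $N'$ be a global cross-section of $G'$, and let $N_0$ be an irreducible component of $N'$ mapping onto $\fc'$. A general fiber of $G'\to\fc'$ is a single class. Hence the finite map $N_0\to\fc'$ is generically bijective, and so it is bijective, as $\fc'$ is normal. By a theorem of Popov \cite[Theorem 1.2]{Po11}, an irreducible closed subvariety of $G'$ mapping bijectively to $\fc'$ exists only if $\pi$ is bijective.
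\end{proof}

\section{Notation and setup}

\subsection{Root systems}
For a root system $\Psi$ we write $W(\Psi)$ for its Weyl group. A \emph{Levi subsystem} of $\Psi$ is the intersection of $\Psi$ with a linear subspace. Levi subsystems are conjugate to those generated by sets of simple roots, so their types can be read off from the Dynkin diagram.

\subsection{Groups}\label{sec:groups}
We fix a pinning of $G$. Let $\Phi\supseteq\Phi^+\supseteq\Delta$ be the roots, the positive roots and the simple roots, and let $x_\alpha\colon\BG_a\to G$ be the root homomorphisms. For $\alpha\in\Delta$ let $\omega_\alpha$ be the fundamental weight, and let $n_\alpha\in G(\BZ)$ be the usual lift of the simple reflection. For $J\subseteq\Delta$ we have the standard parabolic subgroup $M_JU_J$. Its Levi factor $M_J$ has root system $\Phi_J$ and Weyl group $W_J$, and its derived group is simply connected. Closed subsets of schemes carry the reduced structure.

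Let $k$ be algebraically closed. For $t\in T(k)$ put
\[
\Phi_t=\{\alpha\in\Phi\colon\alpha(t)=1\}.
\]
We use the following standard facts, see \cite{St65,St74}. The centralizers $Z_G(t)$ and $Z_{M_J}(t)$ are connected reductive, with root systems $\Phi_t$ and $\Phi_t\cap\Phi_J$. The group $W(\Phi_t)$ fixes $t$. Two elements of $G(k)$ have the same image under $\chi$ if and only if their semisimple parts are conjugate, and conjugate elements of $T(k)$ are $W$-conjugate. If $s$ is semisimple, then $u\mapsto su$ induces a bijection from the unipotent classes of $Z_G(s)$ to the classes in the fiber of $\chi$ through $s$. These are finite in number \cite{Lu76}.

\subsection{Steinberg cross-sections of Levi subgroups}
Let $\fc_J=\Spec\BZ[X^*(T)]^{W_J}$. We have $\fc_J\cong\BA^J\times\BG_m^{\Delta\sm J}$. The coordinates are the characters $f_\alpha$ of the Weyl modules of $M_J$ with highest weight $\omega_\alpha$ for $\alpha\in J$, and the characters $\omega_\alpha$ of $M_J$ for $\alpha\notin J$. Thus the quotient map $T\to\fc_J$ extends to a conjugation invariant map $\chi_J\colon M_J\to\fc_J$. The restriction of $\chi$ to $M_J$ is the composition of $\chi_J$ with the finite map $\fc_J\to\fc$.

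Let $T^J\subseteq T$ be the subtorus generated by the simple coroots $\alpha^\vee$ with $\alpha\notin J$. Fix an order on $\Delta$ and consider
\[
a_J\colon T^J\times\BA^J\longrightarrow M_J,\qquad (t,c)\longmapsto t\prod_{\alpha\in J}x_\alpha(c_\alpha)n_\alpha.
\]
The next lemma is a known variant of Steinberg's theorem, cf.\ \cite{DM12,Lee15}.

\begin{lemma}\label{lm:steinberg}
The map $\chi_J\circ a_J$ is an isomorphism, so that $\sigma_J:=a_J\circ(\chi_J\circ a_J)^{-1}$ is a section of $\chi_J$. For $k$ algebraically closed and $t\in T(k)$, the element $\sigma_J(\chi_J(t))$ is $M_J(k)$-conjugate to $tu$, where $u$ is a regular unipotent element of $Z_{M_J}(t)$.
\end{lemma}

\begin{proof}
The case $J=\varnothing$ is trivial. In general $\chi_J\circ a_J$ is a morphism of smooth schemes over $T^J\cong\BG_m^{\Delta\sm J}$, so it suffices to consider geometric fibers. Write a point of $T^J(k)$ as $zh$, with $z$ central in $M_J$ and $h\in T\cap M_J^{\rm der}$. The elements $h\prod x_\alpha(c_\alpha)n_\alpha$ form the Steinberg cross-section of $M_J^{\rm der}$ for another lift of the first simple reflection. By \cite[Theorems 1.4 and 7.9]{St65} this cross-section consists of regular elements and maps isomorphically to the adjoint quotient of $M_J^{\rm der}$. As $f_\alpha(zy)=\omega_\alpha(z)f_\alpha(y)$, the first claim follows. Moreover, $\sigma_J(\chi_J(t))$ is regular in $M_J$ and its semisimple part is $M_J(k)$-conjugate to $t$. Since $tu$ is regular in $M_J$ exactly when $u$ is regular in $Z_{M_J}(t)$, see \cite[\S3]{St65}, the second claim follows.
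\end{proof}

Being a section, $\sigma_J$ is a closed immersion. We put $\Sigma=\sigma_\Delta(\fc)$.

\section{Cascades}\label{sec:cascades}

This section contains the combinatorial part of the proof.

\subsection{Cascade sequences}\label{sec:sequences}
Let $\Psi$ be a root system, and let $L\subseteq\Psi$ be a subsystem with a positive system $L^+$. Let $\Theta_1$ be the set of highest roots of the irreducible components of $L$. Inductively, let $\Theta_{i+1}$ be the set of highest roots of the components of the system of roots in $L$ orthogonal to $\Theta_1\cup\dots\cup\Theta_i$. The union of the $\Theta_i$ consists of mutually orthogonal roots. It is Kostant's \emph{cascade} of $L^+$, see \cite{Kos12}.

\begin{definition}
The \emph{cascade sequence} of $L^+$ is
\[
\mu(L^+)=(\mu_1,\mu_2,\dots),\qquad \mu_i=\sum_{\beta\in\Theta_i}\beta^\vee.
\]
For any such sequence $\mu$ we write $\langle\alpha,\mu\rangle=(\langle\alpha,\mu_i\rangle)_{i\geq1}$ and
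\[
\Psi^\mu=\{\alpha\in\Psi\colon\langle\alpha,\mu\rangle=0\}.
\]
\end{definition}

Clearly $\mu(wL^+)=w\mu(L^+)$. In particular, the $W(\Psi)$-orbit of $\mu(L^+)$ depends only on the conjugacy class of $L$. A root of $L$ is orthogonal to $\mu_1$ only if it is orthogonal to all of $\Theta_1$, because $\Theta_1$ has one element in each component. By induction we get
\begin{equation}\label{eq:regular}
L\cap\Psi^{\mu(L^+)}=\varnothing.
\end{equation}

For $L$ of type $A_{m-1}$, with positive roots $e_a-e_b$ ($a<b$), we have $\Theta_i=\{e_i-e_{m+1-i}\}$ for $i\leq m/2$. If $m$ is odd, the middle index does not occur. We call a root system \emph{trim} if it has no component of type $A_{2j}$ with $j\geq1$. By deleting the middle index in each such component of $L$, we obtain a trim Levi subsystem $L^\flat$ of $L$ with
\begin{equation}\label{eq:trim}
\mu(L^\flat\cap L^+)=\mu(L^+).
\end{equation}

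\begin{proposition}\label{prop:cascade}
Let $\mu,\mu'$ be cascade sequences of two Levi subsystems of $\Psi$. If $\Psi^\mu$ and $\Psi^{\mu'}$ are conjugate under $W(\Psi)$, then so are $\mu$ and $\mu'$.
\end{proposition}

A cascade sequence is the sum of its parts in the components of $\Psi$, so we may assume that $\Psi$ is irreducible. The proof occupies \S\S\ref{sec:classical}--\ref{sec:E}. Throughout it, $L$ is a Levi subsystem of $\Psi$ with cascade sequence $\mu$.

\subsection{Classical types}\label{sec:classical}
We use the standard coordinates $e_1,\dots,e_n$, and describe $\mu$ by its $n$ \emph{rows} $\langle e_a,\mu\rangle$. Let $\epsilon_i$ be the sequence with $1$ in position $i$ and $0$ elsewhere.

Up to a signed permutation (a permutation in type $A$), the system $L$ consists of \emph{blocks} $\{e_a-e_b\}$ of sizes $\geq1$ and, in types $B$, $C$, $D$, possibly a \emph{tail} of type $B_m$, $C_m$, $D_m$ respectively. In type $D$ we require $m\geq2$. A block of size $b$ contributes the rows $\epsilon_i$ and $-\epsilon_i$ for $i\leq b/2$, and a zero row if $b$ is odd. Let $j_i$ be the number of blocks of size at least $2i$, so that $j_1\geq j_2\geq\cdots$. Let $z$ be the total number of zero rows of $\mu$.

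\smallskip
\emph{Type $A$.} The blocks of $\Psi^\mu$ have sizes $z,j_1,j_1,j_2,j_2,\dots$, with zeros omitted. Thus $z$ is the unique size which occurs an odd number of times, or $z=0$ if there is none. So the block sizes determine $z$ and all $j_i$, and hence $\mu$ up to permutation.

\smallskip
In the other types, $\Psi^\mu$ has one block for each class of non-zero rows which agree up to sign, and a tail of rank $z$. The only exception is that in type $D$ a single zero row gives a block of size one. The conjugacy class of $\Psi^\mu$ determines its tail and its block sizes.

\smallskip
\emph{Type $C$.} The tail $C_m$ has $\Theta_i=\{2e_i\}$ and contributes the rows $\epsilon_1,\dots,\epsilon_m$. The blocks of $\Psi^\mu$ have sizes $2j_i+1$ for $i\leq m$ and $2j_i$ for $i>m$. This sequence is weakly decreasing, so the block sizes determine $m$ and all $j_i$. Hence they determine $\mu$ up to a signed permutation.

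\smallskip
\emph{Type $B$.} For the tail $B_m$ we have $e_{2i-1}+e_{2i}\in\Theta_i$ and $e_{2i-1}-e_{2i}\in\Theta_{i+1}$ for $i\leq m/2$. If $m$ is odd, we also have $e_m\in\Theta_{(m+1)/2}$. So the tail contributes the $m$ rows
\begin{equation}\label{eq:rows}
\epsilon_i\pm\epsilon_{i+1}\quad(i\leq m/2),\qquad\text{and }\ 2\epsilon_{(m+1)/2}\ \text{ if $m$ is odd}.
\end{equation}
Even up to sign, they differ from each other and from all $\epsilon_i$. Thus $\Psi^\mu$ has $m$ blocks of size one, and its other blocks have sizes $2j_i$. Again $m$ and all $j_i$ are determined.

\smallskip
\emph{Type $D$.} The cascade of $D_m$ consists of the \emph{pairs} $\{e_{2i-1}\pm e_{2i}\}$ with $i\leq m/2$. They are distributed among the $\Theta_i$ as in type $B$, except that for even $m$ the whole last pair lies in $\Theta_{m/2}$. So the tail contributes one zero row and the rows \eqref{eq:rows} of $B_{m-1}$. Put $h=m-1$, and put $h=0$ if $L$ has no tail. Note that $z=0$ implies $h=0$. If $\Psi^\mu$ has a tail, then it has $h$ blocks of size one. Otherwise $z\leq1$ and it has $h+z$ blocks of size one. In both cases $h$, $z$ and all $j_i$ are determined. Hence $\mu'=w\mu$ for a signed permutation $w$.

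If $z>0$, we can take $w\in W(\Psi)$. If $z=0$, all blocks of $\Psi^\mu$ have even size, so every signed permutation stabilizing $\Psi^\mu$ lies in $W(\Psi)$. As $w\Psi^\mu$ is $W(\Psi)$-conjugate to $\Psi^\mu$, we again get $w\in W(\Psi)$.

\subsection{Types $G_2$ and $F_4$}
By \eqref{eq:trim} we may assume from now on that $L$ is trim. In $G_2$ and $F_4$, a Levi subsystem is determined up to conjugacy by its type, where a tilde marks short roots. In $G_2$, for $L=\varnothing,A_1,\tilde A_1,G_2$ we get $\Psi^\mu=G_2,\tilde A_1,A_1,\varnothing$.

We realize $F_4$ by the roots $\pm e_a\pm e_b$, $\pm e_a$, $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. For $L=\varnothing,F_4$ we get $\Psi^\mu=F_4,\varnothing$. The other trim Levi subsystems give the following.
\[
\begin{array}{l|l|l}
L&\Theta_1\mid\Theta_2\mid\cdots&\Psi^\mu\\ \hline
A_1&e_1+e_2&C_3\\
\tilde A_1&e_1&B_3\\
A_1+\tilde A_1&e_1+e_2,\ e_3&A_1+\tilde A_2\\
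B_2&e_1+e_2\mid e_1-e_2&B_2\\
B_3&e_1+e_2\mid e_1-e_2,\ e_3&\tilde A_2\\
C_3&e_1-e_2\mid e_3+e_4\mid e_3-e_4&A_1
\end{array}
\]
In both cases the systems $\Psi^\mu$ are pairwise non-conjugate.

\subsection{Type $E$}\label{sec:E}
We use the model of $E_8$ given by the extended Hamming code \cite{CS}. Identify $\{0,\dots,7\}$ with $\BF_2^3$ by binary expansion. We call the sets
\[
123,\ 145,\ 167,\ 246,\ 257,\ 347,\ 356
\]
\emph{lines}. The $14$ affine \emph{planes} of $\BF_2^3$ are the lines with $0$ added, and the sets
\[
4567,\ 2367,\ 2345,\ 1357,\ 1346,\ 1256,\ 1247.
\]
Let $\beta_0,\dots,\beta_7$ be orthogonal vectors of equal length. The roots of $E_8$ are the $\pm\beta_a$ and the $\frac12\sum_{a\in P}\pm\beta_a$, where $P$ is a plane and the signs are arbitrary.

A \emph{word} $I_1|\cdots|I_r$ is a sequence of disjoint subsets of $\{0,\dots,7\}$. It defines the sequence $\mu$ with $\mu_i=\sum_{a\in I_i}\beta_a^\vee$. If $I$ is the complement of $\bigcup I_i$, then
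\begin{equation}\label{eq:count}
|E_8^\mu|=2|I|+\sum_{P}2^{|P\cap I|}\prod_{i=1}^r b(|P\cap I_i|),
\end{equation}
where $P$ runs over the planes, $b(0)=1$, $b(2)=2$, $b(4)=6$ and $b(1)=b(3)=0$. We realize $E_7$ and $E_6$ as the systems $E_8^\mu$ for the words $0$ and $0|123$. Thus \eqref{eq:count} also computes $|E_7^\mu|$ and $|E_6^\mu|$, after prefixing a word by $0$, resp.\ $0|123$.

The $\beta_a$ which lie in $\Psi\in\{E_6,E_7,E_8\}$ form a maximal set of mutually orthogonal roots of $\Psi$. In a simply laced root system all such sets are conjugate: move one root to a highest root, and use induction in its orthogonal complement. So, after conjugation, the cascade $\Theta_1|\Theta_2|\cdots$ of $L$ is a word. We will show that this word can be taken from a short list, and that different words of the list give non-conjugate systems $\Psi^\mu$. For $L=\Psi$ we have $\Psi^\mu=\varnothing$ by \eqref{eq:regular}.

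\smallskip
\emph{The words for $E_6$.} The successive orthogonal complements of roots are $A_5$, $A_3$, $A_1$. They are irreducible, so $W(E_6)$ is transitive on ordered tuples of orthogonal roots of a given length. Hence the numbers $|\Theta_i|$ determine the word up to conjugacy. We get Table \ref{tab:E6}.

\begin{table}[ht]
$\begin{array}{l|l|r||l|l|r}
L&\text{word}&|E_6^\mu|&L&\text{word}&|E_6^\mu|\\ \hline
\varnothing&&72&A_3+A_1&45|6&6\\
A_1&4&30&A_5&4|5|6&2\\
2A_1&45&24&D_4&4|567&12\\
3A_1&456&14&D_5&4|56|7&4\\
A_3&4|5&12&E_6&4|5|6|7&0
\end{array}$
\medskip
\caption{Trim Levi subsystems of $E_6$.}\label{tab:E6}
\end{table}

In $E_7$ and $E_8$ we use the following observation. As $L$ is a Levi subsystem, four roots of its cascade form a plane if and only if their half sum lies in $L$. They then lie in one component of $L$. A component of type $A$ contributes no plane. For a component of type $D$, the planes are the unions of two of the pairs from \S\ref{sec:classical}. The cascade of a component of type $E_6$ is a plane.

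\smallskip
\emph{The words for $E_7$.} The group $\mathrm{GL}_3(\BF_2)$ acts through $\mathrm{Aut}(E_7)=W(E_7)$, and is transitive on ordered bases of $\BF_2^3$. So a cascade with at most two roots has one possible word up to conjugacy, and so does a cascade which is a plane. A cascade with three roots has two possible words, according to whether it is a line or not. For the remaining cases, note that the half sum of a line is the projection of a root of $E_8$. So it pairs integrally with all coroots of $L$.

Let $L$ be $4A_1$, $A_3+2A_1$ or $A_5+A_1$. The cascade has four roots and is not a plane, so it is a line together with a point. In type $A_{2j-1}$, the half sum of a non-empty proper subset of the cascade does not pair integrally with all coroots. Hence the line is a union of cascades of components of $L$, and this determines the word.

Let $L$ be $D_4+A_1$ or $D_5+A_1$. We may assume that $e_1+e_2$, $e_1-e_2$, $e_3+e_4$, $e_3-e_4$ are the points $4,5,6,7$. The root of $A_1$ is then $1$, $2$ or $3$. For $D_4$ these three choices are permuted by the stabilizer of the word $4|567$. For $D_5$ the root must be $1$. Otherwise the line $246$ or $347$ would show that $\frac12(e_1+e_2+e_3\pm e_4)$ is a weight of $D_5$.

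Let $L=D_6$. We may assume that the cascade omits the point $1$. Its pairs are then $23$, $45$, $67$, and we may arrange that $e_1+e_2$ and $e_3+e_4$ are $2$ and $4$. The word is $2|34|567$. It follows that $E_7$ itself has the word $1|2|34|567$.

\smallskip
\emph{The words for $E_8$.} The affine group of $\BF_2^3$ acts through $W(E_8)$, and is transitive on affinely independent tuples of a given length. Every point of a cascade outside a maximal affinely independent subset completes three points of this subset to a plane. So the planes contained in the cascade determine its word up to conjugacy. They were described above, except for $L=E_7$, whose word we already know. Together with \eqref{eq:count}, this gives Table \ref{tab:E78}.

\begin{table}[ht]
$\begin{array}{l|l|r|r||l|l|r|r}
L&\text{word}&|E_7^\mu|&|E_8^\mu|&L&\text{word}&|E_7^\mu|&|E_8^\mu|\\ \hline
\varnothing&&126&240&A_5+A_1&14|2|3&6&16\\
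A_1&1&60&126&A_7&1|2|3|4&-&8\\
2A_1&12&42&84&D_4&4|567&30&72\\
3A_1&124&32&74&D_4+A_1&14|567&12&30\\
3A_1&123&72&-&D_5&4|56|7&14&40\\
4A_1&1234&30&56&D_5+A_1&14|56|7&4&14\\
A_3&1|2&26&60&D_6&2|34|567&2&12\\
A_3+A_1&12|4&16&42&D_7&2|34|56|7&-&4\\
A_3+A_1&12|3&40&-&E_6&4|5|6|7&6&24\\
A_3+2A_1&124|3&14&32&E_6+A_1&14|5|6|7&-&6\\
2A_3&12|34&-&24&E_7&1|2|34|567&0&2\\
A_5&1|2|4&8&26&E_8&&-&0\\
A_5&1|2|3&24&-&&&&
\end{array}$
\medskip
\caption{Trim Levi subsystems of $E_7$ and $E_8$. A dash means that the type does not occur in $E_7$, resp.\ that the word is conjugate in $E_8$ to the preceding one.}\label{tab:E78}
\end{table}

\smallskip
\emph{Comparison.} For each $\Psi$ the numbers $|\Psi^\mu|$ in the tables are pairwise distinct, with the following exceptions.

In $E_6$, the words $4|5$ and $4|567$ both give $12$ roots, but the two systems have ranks $3$ and $4$. In $E_8$, the words $12|34$ and $4|5|6|7$ both give $24$ roots, but the ranks are $6$ and $4$.

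In $E_7$, the numbers $30$, $14$, $6$ occur for the words $1234$, $124|3$, $14|2|3$, and again for the words $4|567$, $4|56|7$, $4|5|6|7$. For the first three words, $\Psi^\mu$ contains $\beta_5,\beta_6,\beta_7$. So the roots of $E_7$ orthogonal to $\Psi^\mu$ are among $\pm\beta_1,\dots,\pm\beta_4$. For the last three words, $\Psi^\mu$ is orthogonal to $\beta_4$ and $\frac12(\beta_4+\beta_5+\beta_6+\beta_7)$, which generate a system of type $A_2$. Hence no two of the systems $\Psi^\mu$ are conjugate. This completes the proof of Proposition \ref{prop:cascade}.\qed

\subsection{Subsystems of odd index}
The following lemma will control reduction modulo odd primes.

\begin{lemma}\label{lm:odd}
Let $\zeta\colon\BZ\Psi\to\BC^\times$ be a character of odd order. If $L=\{\alpha\in\Psi\colon\zeta(\alpha)=1\}$ is trim and has the same rank as $\Psi$, then $L=\Psi$.
\end{lemma}

\begin{proof}
We may assume that $\Psi$ is irreducible. After conjugation, $\zeta=\exp(2\pi ix)$ with $x$ in the closed fundamental alcove. As $L$ has full rank, $x$ is a vertex. By Borel--de Siebenthal theory \cite{BdS}, the diagram of $L$ is obtained by deleting the corresponding node of the extended Dynkin diagram, and the order of $\zeta$ is the mark of this node. The nodes with odd mark greater than $1$ give
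\begin{gather*}
A_2\subseteq G_2,\qquad A_2+\tilde A_2\subseteq F_4,\qquad 3A_2\subseteq E_6,\qquad A_2+A_5\subseteq E_7,\\
A_8,\quad E_6+A_2,\quad 2A_4\subseteq E_8.
\end{gather*}
None of these is trim. So $\zeta=1$.
\end{proof}

\section{Semisimple classes and their limits}\label{sec:semisimple}

In this section and in \S\ref{sec:proof}, all schemes are taken over $\Lambda\in\{\BZ,\BF_2\}$, and we drop the subscript $\Lambda$.

\subsection{The scheme $S$}
Order integer sequences lexicographically. We call a cascade sequence $\mu$ in $\Phi$ \emph{dominant} if $\langle\alpha,\mu\rangle\geq0$ for all $\alpha\in\Phi^+$. In this case $\Phi^\mu=\Phi_J$ with $J=\Delta\cap\Phi^\mu$. Each $W$-orbit of cascade sequences contains a unique dominant member, and its stabilizer is $W_J$. This follows by applying the usual statement to $\sum_i\varepsilon^i\mu_i$ for all small $\varepsilon>0$.

For a subsystem $L\subseteq\Phi$, let $X_L\subseteq T$ be the closure of the locally closed set of points at which exactly the roots of $L$ take the value $1$. It may be empty. We define
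\begin{equation}\label{eq:S}
S=\bigcup_{(L,L^+)}\sigma_J\bigl(\chi_J(X_L)\bigr),\qquad J=\Delta\cap\Phi^{\mu(L^+)},
\end{equation}
where $(L,L^+)$ runs over the subsystems of $\Phi$ with a positive system such that $\mu(L^+)$ is dominant.

The map $T\to\fc_J$ is finite and $\sigma_J$ is a closed immersion, so $S$ is closed in $G$. It is finite over $\fc$, because each $\fc_J$ is. The term $L=\varnothing$ is $\Sigma$.

\begin{theorem}\label{thm:S}
Let $k$ be an admissible field.
\begin{itemize}
\item[(1)] Every semisimple class of $G(k)$ contains a point $s\in S(k)$ such that, for some $J\subseteq\Delta$, we have $s\in M_J(k)$ and $Z_{M_J}(s)$ is a torus.
\item[(2)] If two points of $S(k)$ are conjugate in $G(k)$, then they are equal.
\end{itemize}
\end{theorem}

We first describe how $L$ sits in the root system of a limit point.

\begin{lemma}\label{lm:limit}
Let $k$ be admissible and let $t\in X_L(k)$. Then for every positive system $L^+$, the system $L^\flat$ is a Levi subsystem of $\Phi_t$.
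\end{lemma}

\begin{proof}
The image of $t$ in $T$ is a specialization of a point at which exactly the roots of $L$ are trivial. So there are a local domain $A$ over $\Lambda$, with residue field contained in $k$, and a lift $t'\in T(A)$ of $t$, such that $L=\{\alpha\in\Phi\colon\alpha(t')=1\}$. In particular $L\subseteq\Phi_t$.

Put $\Psi=\Phi_t\cap\BQ L^\flat$, and let $\zeta\colon\BZ\Psi\to A^\times$ be evaluation at $t'$. It is trivial on the subgroup $\BZ L^\flat$ of finite index. So its values are roots of unity, and they are congruent to $1$ modulo the maximal ideal. In equal characteristic such a root of unity is $1$. In mixed characteristic its order is a power of $\operatorname{char}k$, which is then odd. Thus the image of $\zeta$ is cyclic of odd order. The roots of $\Psi$ killed by $\zeta$ form the system $L\cap\BQ L^\flat=L^\flat$. By Lemma \ref{lm:odd} we get $L^\flat=\Psi$.
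\end{proof}

\subsection{Proof of Theorem \ref{thm:S}}
(1) Let $t\in T(k)$, put $L=\Phi_t$ and choose a positive system $L^+$. After conjugating $(t,L^+)$ by $W$, we may assume that $\mu(L^+)$ is dominant. Let $J$ be as in \eqref{eq:S}. Then $t\in X_L(k)$, so $s=\sigma_J(\chi_J(t))$ lies in $S(k)$. By \eqref{eq:regular} we have $\Phi_t\cap\Phi_J=\varnothing$, that is, $Z_{M_J}(t)=T$. By Lemma \ref{lm:steinberg}, $s$ is $M_J(k)$-conjugate to $t$.

(2) Suppose that
\[
x=\sigma_J(\chi_J(t))\qquad\text{and}\qquad x'=\sigma_{J'}(\chi_{J'}(t'))
\]
are conjugate. Here $t\in X_L(k)$ and $t'\in X_{L'}(k)$, and $J,J'$ are attached to dominant cascade sequences $\mu,\mu'$ of $L,L'$. As $\chi(t)=\chi(t')$, we have $t'=wt$ for some $w\in W$. Put $H=Z_G(t)$, $\Psi=\Phi_t$ and $\nu=w^{-1}\mu'$.

Let $H^\mu$ and $H^\nu$ be the Levi subgroups of $H$ containing $T$ with root systems $\Psi^\mu$ and $\Psi^\nu$. By Lemma \ref{lm:steinberg}, $x$ is conjugate to $tu$ and $x'$ is conjugate to $tu'$, where $u$ and $u'$ are regular unipotent in $H^\mu$ and $H^\nu$. So $u$ and $u'$ are conjugate in $H$. A torus of $H^\mu$ which centralizes $u$ is central in $H^\mu$. Hence $Z(H^\mu)^\circ$ is a maximal torus of $Z_H(u)$, and $H^\mu$ is its centralizer in $H$. The same holds for $u'$ and $H^\nu$. It follows that $H^\mu$ and $H^\nu$ are conjugate in $H$, and so $\Psi^\mu$ and $\Psi^\nu$ are conjugate under $W(\Psi)$.

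By Lemma \ref{lm:limit} and \eqref{eq:trim}, both $\mu$ and $\nu$ are cascade sequences of Levi subsystems of $\Psi$. Proposition \ref{prop:cascade} gives $v\in W(\Psi)$ with $\nu=v\mu$, that is, $\mu'=wv\mu$. As $\mu$ and $\mu'$ are dominant, we get $\mu=\mu'$, $J=J'$ and $wv\in W_J$. Since $v$ fixes $t$, we have $t'=wvt$. Thus $\chi_J(t)=\chi_J(t')$, and $x=x'$.\qed

\begin{example}
Let $G=\mathrm{Sp}_4$ and $\operatorname{char}k\neq2$. Then $S_k$ consists of
\begin{itemize}
\item the plane $\Sigma$;
\item the companion matrices of the polynomials $X^2-cX+1$ and of $X^2-1$ in the Levi subgroup $\mathrm{GL}_2$;
\item the pairs $(\pm1,y)$ in the Levi subgroup $\mathrm{GL}_1\times\mathrm{SL}_2$, with $y$ a companion matrix;
\item the two central elements.
\end{itemize}
These are a plane, three lines and three points. In this case $S_k$ already meets every class.
\end{example}

\begin{remark}\label{rem:rho}
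Theorem \ref{thm:S}(2) fails if the cascade sequence is replaced by the sum of the positive coroots of $L$. In $\mathrm{SL}_5$, the semisimple classes with eigenvalues $(a,a,b,b,c)$ would then be represented by matrices with companion blocks of sizes $2,1,2$. Those with eigenvalues $(a,a,b,b,a)$ would be represented by diagonal matrices. For $a\neq b$ and $c\to a$, the limit of the first family is conjugate to a member of the second, but is not equal to it. With cascades, both families lie in the same Levi subgroup, by \eqref{eq:trim}.
\end{remark}

\section{Rational unipotent elements}

In characteristic different from $2$, the following result is essentially due to Kottwitz \cite{Ko82}. We include a proof which covers all characteristics.

\begin{proposition}\label{prop:unipotent}
Let $H$ be a connected reductive group over a perfect field $K$, and let $U$ be the unipotent radical of a Borel $K$-subgroup of $H$. Then every unipotent class $C$ of $H(\ov K)$ which is stable under $\Gamma=\Gal(\ov K/K)$ meets $U(K)$.
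\end{proposition}

We use two facts from the classification of unipotent classes.

\smallskip
(a) For a weighted Dynkin diagram $d$ of the complex group of the same type as $H$, let $U_d\subseteq U_{\ov K}$ be generated by the root subgroups of weight at least $2$. There are dense open subsets of the $U_d$ whose $H$-saturations partition the unipotent variety. These are Lusztig's unipotent pieces, see \cite{Lu05,CP13}. If $H$ has as many unipotent classes as the complex group, then each piece is a single class. This is the case in characteristic zero, in good characteristic, and for the types $D_4$ and $E_6$ in every characteristic \cite{LS12}.

\smallskip
(b) In characteristic $2$, every unipotent element of $\mathrm O_{2n}(\ov K)$ is conjugate to an orthogonal sum of standard elements $V(2m)$ and $W(m)$, which act on split quadratic spaces over $\BF_2$. Here $V(2m)$ is a single Jordan block in $\mathrm O_{2m}\sm\mathrm{SO}_{2m}$, and $W(m)$ is a regular unipotent element of $\mathrm{GL}_m\subseteq\mathrm{SO}_{2m}$. An $\mathrm O_{2n}$-class in $\mathrm{SO}_{2n}$ splits into two $\mathrm{SO}_{2n}$-classes exactly when all summands are of the form $W(m)$ with $m$ even. See \cite[Chapter 6]{LS12} and \cite{GLO17}.

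\begin{proof}[Proof of Proposition \ref{prop:unipotent}]
If $K$ is finite, then $C$ meets $H(K)$ by Lang's theorem, and $U(K)$ is a Sylow subgroup of $H(K)$ for the characteristic. So assume that $K$ is infinite. A central quotient changes neither $U$ nor the set of unipotent classes. An adjoint group is a product of Weil restrictions of absolutely simple groups. Thus we may assume that $H$ is absolutely simple. If $H$ is not split, it has type $A_n$, $D_n$ or $E_6$. Hence one of the following cases occurs.

\emph{Case 1: every piece is a single class.} Then there is a unique $d$ such that $C\cap U_d$ is dense in $U_d$. We define the $U_d$ by means of a maximal $K$-torus of the Borel subgroup, so that $\Gamma$ permutes them. Then this particular $U_d$ is $\Gamma$-stable. As a connected unipotent group over a perfect field, it is an affine space. Since $K$ is infinite, $U_d(K)$ meets $C$.

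\emph{Case 2: $H$ is split and $\operatorname{char}K=p>0$.} Then $H$ and $U$ are defined over $\BF_p$. There are finitely many unipotent classes, so $C$ has a point over $\ov\BF_p$. Its field of definition is finite and is fixed by $\Gamma$, so it lies in $K$. We conclude by the case of a finite field.

\emph{Case 3: $\operatorname{char}K=2$ and $H$ is a non-split special orthogonal group.} Let $U_0$ be the standard maximal unipotent subgroup of the split group $\mathrm{SO}_{2n}$ over $\BF_2$. Let $\tau\in\mathrm O_{2n}(\BF_2)$ be the involution which exchanges the two middle basis vectors; it normalizes $U_0$. We may assume that $(H,U)$ is the twist of $(\mathrm{SO}_{2n},U_0)$ by a surjection $a\colon\Gamma\to\langle\tau\rangle$. By (b), every unipotent class has a point over $\BF_2$. So the hypothesis on $C$ means that $C$ is $\tau$-stable.

Let $u\in C$ be a standard element as in (b). It has a summand $V(2m)$, or a summand $W(m)$ with $m$ odd. In the first case, let $v$ act as $u$ on this summand. In the second case, let $v$ be an isometry of this summand which exchanges its two isotropic halves and commutes with $u$. It exists over $\BF_2$, because a unipotent Jordan block is self-dual. In both cases let $v$ be trivial on the other summands. Then $v\in\mathrm O_{2n}(\BF_2)\sm\mathrm{SO}_{2n}(\BF_2)$ commutes with $u$. After replacing $v$ by an odd power, $\langle u,v\rangle$ is a $2$-group. As $U_0(\BF_2)\langle\tau\rangle$ is a Sylow $2$-subgroup of $\mathrm O_{2n}(\BF_2)$, we may assume that $u\in U_0(\BF_2)$ and $v\in U_0(\BF_2)\tau$.

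Since $\operatorname{char}K=2$, the group $\Gamma$ has $2$-cohomological dimension at most one \cite[Chapter II, \S2.2]{Serre}. So $a$ lifts to a continuous homomorphism $b\colon\Gamma\to\langle v\rangle$. Then $\gamma\mapsto b(\gamma)a(\gamma)^{-1}$ is a cocycle with values in $U$. As $H^1(K,U)=1$, there is $y\in U_0(\ov K)$ with $b(\gamma)=y^{-1}a(\gamma)\gamma(y)$ for all $\gamma$, where $\gamma(y)$ denotes the untwisted action. We compute
\[
a(\gamma)\,\gamma(yuy^{-1})\,a(\gamma)^{-1}=y\,b(\gamma)\,u\,b(\gamma)^{-1}y^{-1}=yuy^{-1}.
\]
Thus $yuy^{-1}\in C\cap U(K)$.
\end{proof}

\section{Adding the remaining classes}\label{sec:proof}

\subsection{Exactness}
Let $\fc^\circ\subseteq\fc$ be the open set of points whose residue field has an admissible algebraic closure. Let $N\subseteq G$ be closed, let $y\in\fc$, and let $k$ be an algebraically closed field containing the residue field of $y$. Write $N_y(k)\subseteq G_y(k)$ for the $k$-points of the fibers over $y$. We say that $N$ is \emph{injective} at $y$ if no two distinct points of $N_y(k)$ are conjugate. We say that it is \emph{exact} at $y$ if, in addition, $N_y(k)$ meets every class in $G_y(k)$.

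The set where $N$ is not injective is the image in $\fc$ of the locally closed set
\[
\{(g,x)\in G\times N\colon gxg^{-1}\in N,\ gxg^{-1}\neq x\}.
\]
The set where $N$ misses a class is $\chi(G\sm Z)$, where $Z$ is the image of the conjugation map $G\times N\to G$. By Chevalley's theorem, both notions are therefore independent of $k$ and define constructible subsets of $\fc$.

\begin{proposition}\label{prop:extend}
Let $N\supseteq S$ be closed in $G$ and finite over $\fc$. Let $Y\subseteq\fc$ be closed and irreducible, with generic point $\eta\in\fc^\circ$, and suppose that $N$ is injective at $\eta$. Then there are a closed subscheme $N'\supseteq N$ of $G$, finite over $\fc$, and a non-empty open subset $V\subseteq Y$, such that
\begin{itemize}
\item[(1)] $N'$ is exact at every point of $V$;
\item[(2)] $N'$ and $N$ have the same points over $\fc\sm V$;
\item[(3)] every geometric point of $N'\sm N$ has the form in Theorem \ref{thm:integral}(3).
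\end{itemize}
\end{proposition}

\begin{proof}
Write $Y=\Spec A$. Let $K$ be the perfect closure of the fraction field of $A$, and put $\Gamma=\Gal(\ov K/K)$.

\emph{Step 1: the generic fiber.} Let $s\in S_\eta(\ov K)$ and $J$ be as in Theorem \ref{thm:S}(1). By Theorem \ref{thm:S}(2), $s$ is the only semisimple point of $S_\eta(\ov K)$. So it is fixed by $\Gamma$, and $H=Z_G(s)$ is a connected reductive $K$-group. Choose a dominant cocharacter $\lambda$ of $T$ with centralizer $M_J$. It commutes with $s$, so it is a $K$-rational cocharacter of $H$. Its centralizer in $H$ is the torus $Z_{M_J}(s)$. Hence $\lambda$ defines a Borel $K$-subgroup of $H$, with unipotent radical $H\cap U_J$.

The classes in $G_\eta(\ov K)$ correspond $\Gamma$-equivariantly to the unipotent classes of $H$. The finitely many classes which miss $N$ are permuted by $\Gamma$. Let $C_1,\dots,C_n$ be unipotent classes of $H$ which represent their $\Gamma$-orbits, and let $K_i/K$ be the fixed field of the stabilizer of $C_i$. By Proposition \ref{prop:unipotent} there are elements
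\[
u_i=\prod_{\alpha\in\Phi^+\sm\Phi_J}x_\alpha(c_{i,\alpha})\in C_i,\qquad c_{i,\alpha}\in K_i.
\]
Let $D\subseteq\chi^{-1}(Y)$ be the closure of the images of the points $su_i\colon\Spec K_i\to G$. These images are closed points of $G_\eta$, so $D_\eta(\ov K)$ consists of the $\Gamma$-conjugates of the $su_i$. The stabilizer of $C_i$ fixes $su_i$. Hence $D_\eta(\ov K)$ consists of exactly one point in each class which misses $N$.

By constructibility there is a non-zero $f\in A$ such that, over $V=\Spec A[1/f]$, the set $N\cup D$ is exact and $N\cap D$ is empty. The $c_{i,\alpha}$ are algebraic over the fraction field of $A$. After replacing $f$ by a multiple, we may assume that all $fc_{i,\alpha}$ are integral over $A$.

\emph{Step 2: contraction.} Put
\begin{equation}\label{eq:contract}
u_i'=\lambda(f^2)\,u_i\,\lambda(f^2)^{-1}=\prod_{\alpha}x_\alpha\bigl(f^{2\langle\alpha,\lambda\rangle}c_{i,\alpha}\bigr).
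\end{equation}
These elements commute with $s$. Let $D'$ be the closure of the images of the points $su_i'$, and put $N'=N\cup D'$. The automorphism
\[
g\longmapsto\lambda\bigl(f(\chi(g))^2\bigr)\,g\,\lambda\bigl(f(\chi(g))^2\bigr)^{-1}
\]
of $\chi^{-1}(V)$ preserves every conjugacy class and sends $su_i$ to $su_i'$. So over $V$ it identifies $D$ with $D'$. At each point of $V$, the fiber of $D$ consists of one point in each class missing $N$, and hence so does the fiber of $D'$. This proves (1).

As $S$ is finite over $\fc$, the coordinates of $s$ are integral over $A$. Let $A_i\subseteq K_i$ be the finite $A$-algebra generated by these coordinates and the $fc_{i,\alpha}$. Then $s\in(S\cap M_J)(A_i)$. In \eqref{eq:contract} we have $\langle\alpha,\lambda\rangle\geq1$, so that
\[
u_i'\in U_J(A_i)\qquad\text{and}\qquad u_i'\equiv1\pmod{fA_i}.
\]
The composition of $su_i'\colon\Spec A_i\to G$ with $\chi$ is the finite map $\Spec A_i\to Y\subseteq\fc$. So $su_i'$ is a finite morphism, and its image is closed and finite over $\fc$. The union of these images is $D'$. Hence $N'$ is finite over $\fc$, and (3) holds. At a point of $\Spec A_i$ where $f$ vanishes, $su_i'$ agrees with $s$, which lies in $S\subseteq N$. This proves (2).
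\end{proof}

\subsection{Proof of Theorem \ref{thm:integral}}
Consider the closed subschemes $N\supseteq S$ of $G$ which are finite over $\fc$, are injective at every point of $\fc^\circ$, and satisfy (3). By Theorem \ref{thm:S}(2), $S$ is one of them. For each such $N$, let $E(N)\subseteq\fc$ be the closure of the set of points of $\fc^\circ$ at which $N$ is not exact. As $\fc$ is noetherian, we can choose $N$ with $E(N)$ minimal.

Suppose that $E(N)\neq\varnothing$, and let $Y$ be an irreducible component of it. The generic point of $Y$ lies in $\fc^\circ$. Let $N'$ and $V$ be given by Proposition \ref{prop:extend}. Then $N'$ belongs to our family, and $E(N')$ is contained in the union of $Y\sm V$ and the other components of $E(N)$. This contradicts minimality. So $N$ is exact at every point of $\fc^\circ$, which is (1). Part (2) follows from \eqref{eq:S} and Theorem \ref{thm:S}(1). This proves Theorem \ref{thm:integral}, and with it Theorem \ref{thm:main}.\qed

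\begin{thebibliography}{GLO17}

\bibitem[BdS49]{BdS} A.~Borel and J.~de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23} (1949), 200--221.

\bibitem[CE15]{CE15} G.~Carnovale and F.~Esposito, \emph{A Katsylo theorem for sheets of spherical conjugacy classes}, Represent. Theory \textbf{19} (2015), 263--280.

\bibitem[CP13]{CP13} M.~C. Clarke and A.~Premet, \emph{The Hesselink stratification of nullcones and base change}, Invent. Math. \textbf{191} (2013), 631--669.

\bibitem[CS99]{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[DM11]{DM12} C.~De Concini and A.~Maffei, \emph{A generalized Steinberg section and branching rules for quantum groups at roots of $1$}, arXiv:1107.0248.

\bibitem[GLO17]{GLO17} S.~Gonshaw, M.~W. Liebeck and E.~A. O'Brien, \emph{Unipotent class representatives for finite classical groups}, J. Group Theory \textbf{20} (2017), 505--525.

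\bibitem[HL12]{HL12} X.~He and G.~Lusztig, \emph{A generalization of Steinberg's cross section}, J. Amer. Math. Soc. \textbf{25} (2012), 739--757.

\bibitem[JK21]{JK21} M.~Jibladze and V.~G. Kac, \emph{Normal forms of nilpotent elements in semisimple Lie algebras}, arXiv:2103.00261.

\bibitem[Kos12]{Kos12} B.~Kostant, \emph{The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J. \textbf{12} (2012), 605--620.

\bibitem[Kot82]{Ko82} R.~E. Kottwitz, \emph{Rational conjugacy classes in reductive groups}, Duke Math. J. \textbf{49} (1982), 785--806.

\bibitem[Lee12]{Lee15} T.-Y. Lee, \emph{Adjoint quotients of reductive groups}, arXiv:1211.3559.

\bibitem[LS12]{LS12} M.~W. Liebeck and G.~M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Math. Surveys Monogr. 180, Amer. Math. Soc., 2012.

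\bibitem[Lus76]{Lu76} G.~Lusztig, \emph{On the finiteness of the number of unipotent classes}, Invent. Math. \textbf{34} (1976), 201--213.

\bibitem[Lus05]{Lu05} G.~Lusztig, \emph{Unipotent elements in small characteristic}, Transform. Groups \textbf{10} (2005), 449--487.

\bibitem[Pop11]{Po11} V.~L. Popov, \emph{Cross-sections, quotients, and representation rings of semisimple algebraic groups}, Transform. Groups \textbf{16} (2011), 827--856.

\bibitem[Ser97]{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Sev11]{Se11} A.~Sevostyanov, \emph{Algebraic group analogues of the Slodowy slices and deformations of Poisson $W$-algebras}, Int. Math. Res. Not. (2011), 1880--1925.

\bibitem[Ste65]{St65} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{25} (1965), 49--80.

\bibitem[Ste68]{St66} R.~Steinberg, \emph{Classes of elements of semisimple algebraic groups}, Proc. Internat. Congr. Math. (Moscow, 1966), Mir, 1968, 277--284.

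\bibitem[Ste74]{St74} R.~Steinberg, \emph{Conjugacy classes in algebraic groups}, Lecture Notes in Math. 366, Springer, 1974.

\end{thebibliography}

\end{document}
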